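\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Char}{\operatorname{Char}(\mathbb{F})}

\begin{document}

\title{\bf A Short Proof of the Classification of\\ Circular Hessenberg Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2022, J.-H. Lee gave a criterion for two bidiagonal matrices with recurrent parameters to form a circular Hessenberg system.
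He deduced that the recurrent circular Hessenberg systems fall into four families.
We give a short, self-contained proof of both results, over any field and for every diameter $d\geq 3$.
The proof rests on one observation: the three-dimensional space of $\beta$-recurrent sequences is closed under taking Casoratians.
It does not use the tridiagonal relations.
As a supplement, we give a short proof of the theorem of Nomura and Terwilliger that every circular Hessenberg system is recurrent.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of circular Hessenberg systems.
We begin with some background.
Terwilliger \cite{Ter01} defined a Leonard pair to be two linear maps, either of which is irreducible tridiagonal in a suitable eigenbasis of the other.
Godjali \cite{God} replaced ``irreducible tridiagonal'' by ``Hessenberg'', and described the resulting systems by pairs of bidiagonal matrices.
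Lee \cite{Lee} studied the circular case, in which the Hessenberg matrices are tridiagonal apart from a nonzero upper-right corner.
His first main theorem \cite[Theorem 2.17]{Lee} constructs circular Hessenberg systems from recurrent sequences.
His second \cite[Theorem 5.6]{Lee} sorts the recurrent systems into four families.
He also conjectured that every circular Hessenberg system is recurrent, and this was recently proved by Nomura and Terwilliger \cite{NT1}.

Lee's proof of the construction draws on Terwilliger's treatment of Leonard systems \cite{Ter21}.
It quotes the theory of normalizing idempotents \cite[Sections 6, 7]{Ter21} and the wrap-around result of Ito and Terwilliger \cite[Section 8]{Ter21}.
Its main step, the vanishing of the entries above the superdiagonal, is obtained by adapting an argument from \cite[Section 17]{Ter21}.
That argument depends on first establishing two relations of degree four, called the tridiagonal relations, for the bidiagonal matrices.
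The recent paper \cite{NT2} places Lee's systems in a larger class, which is again described through the tridiagonal relations.

In the present paper we prove Lee's two theorems directly; see Theorems \ref{thm:main} and \ref{thm:four}.
The idea is as follows.
Let $A,A^*$ be the bidiagonal matrices, and let $p$ be a left eigenvector of $A$.
Up to fixed weights, the coordinates of $pA^*$ form a $\beta$-recurrent sequence.
Multiplication by $A$ acts on such a sequence by a Casoratian, and so produces another one.
These sequences form a space of dimension three, and therefore $pA^*$ involves at most three eigenvectors of $A$.
One eigenvector needs separate treatment.
It is handled by a single identity, which gives the corner entry and also shows that all $\beta$-recurrent sequences have period $d+1$.
The four families are the four ways in which this period can occur.
Only elementary linear algebra is assumed, and no result of the papers above is used without proof.

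The split basis, the duality, and the eigenvectors in Section \ref{sec:split} are known \cite{God,Lee,Ter01}.
Operators that are bidiagonal in a Newton basis are also the starting point of Vinet and Zhedanov \cite{VZ} and of Verde-Star \cite{VS} in their work on the Askey scheme.
The computation in Lemma \ref{lem:cas} is the classical Lagrange identity for difference equations.
Our contribution is the use made of that lemma, in Lemma \ref{lem:identity} and Proposition \ref{prop:rows}, together with the step in Section \ref{sec:rec} that is pointed out there.

Here is the plan of the paper.
Section \ref{sec:CH} contains the definitions and the statement of the main theorem.
In Section \ref{sec:split} we discuss the bidiagonal matrices and their eigenvectors.
In Section \ref{sec:proof} we prove the main theorem, and in Section \ref{sec:four} we derive the four families.
Section \ref{sec:rec}, which is not needed for Lee's theorems, gives a short proof of the Nomura--Terwilliger theorem.
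An appendix records the closed forms and periods of recurrent sequences.

\section{Circular Hessenberg systems}\label{sec:CH}

In this section we fix notation and state the main theorem.
Let $\F$ be a field with algebraic closure $\overline{\F}$.
Let $d\geq 3$ be an integer, and put
\[
n=d+1.
\]
Rows and columns of matrices, and coordinates of vectors, are numbered $0,1,\ldots,d$.
A matrix $M$ is \emph{Hessenberg} if $M_{ij}=0$ for $i-j>1$ and $M_{ij}\neq0$ for $i-j=1$.
It is \emph{circular Hessenberg} if in addition $M_{ij}=0$ for $1<j-i<d$ and $M_{0d}\ne0$.

Let $V$ be an $n$-dimensional vector space over $\F$.
A linear map $V\to V$ is \emph{multiplicity-free} if it has $n$ distinct eigenvalues in $\F$.
Its \emph{primitive idempotents} are then the projections given by its eigenspace decomposition.

\begin{definition}[{\cite[Definition 2.11]{Lee}}]\label{def:CH}
Let $A,A^*$ be multiplicity-free maps on $V$, and let $\{E_i\}_{i=0}^d$, $\{E^*_i\}_{i=0}^d$ be orderings of their primitive idempotents.
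The sequence
\[
\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\]
is a \emph{circular Hessenberg system} (or \emph{CH system}) if, for $0\le i,j\le d$, each of $E_iA^*E_j$ and $E^*_iAE^*_j$ is
\begin{enumerate}[\normalfont(i)]
\item zero when $i-j>1$ or $1<j-i<d$;
\item nonzero when $i-j=1$ or $j-i=d$.
\end{enumerate}
Two such sequences are \emph{isomorphic} if some linear bijection conjugates one to the other, term by term.
\end{definition}

\begin{definition}\label{def:array}
A \emph{parameter array} is a triple $(\{\theta_i\}_{i=0}^d,\{\theta^*_i\}_{i=0}^d,\{\phi_i\}_{i=1}^d)$ of sequences in $\F$ such that the $\theta_i$ are distinct, the $\theta^*_i$ are distinct, and the $\phi_i$ are nonzero.
Given a parameter array, put
\begin{equation}\label{eq:AA}
A=\begin{pmatrix}
\theta_d&&&\mathbf 0\\
1&\theta_{d-1}&&\\
&\ddots&\ddots&\\
\mathbf 0&&1&\theta_0
\end{pmatrix},
\qquad\quad
A^*=\begin{pmatrix}
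\theta^*_0&\phi_1&&\mathbf 0\\
&\theta^*_1&\ddots&\\
&&\ddots&\phi_d\\
\mathbf 0&&&\theta^*_d
\end{pmatrix}.
\end{equation}
Let $E_i$ and $E^*_i$ be the primitive idempotents of $A$ and $A^*$ for $\theta_i$ and $\theta^*_i$.
We call $(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ the \emph{system attached to} the array.
Following \cite{Ter01}, put $\vartheta_0=\vartheta_n=0$ and
\begin{equation}\label{eq:vth}
\vartheta_i=\phi_i-(\theta^*_i-\theta^*_0)(\theta_{n-i}-\theta_0)\qquad(1\le i\le d).
\end{equation}
\end{definition}

Every CH system is isomorphic to the system attached to exactly one parameter array; see Lemma \ref{lem:split}.
So we may speak of the parameter array of a CH system.

\begin{definition}[cf. {\cite[Definitions 2.18, 2.19]{Lee}}]\label{def:rec}
Let $\beta\in\F$.
A finite or infinite sequence $\{f_i\}$ is \emph{$\beta$-recurrent} if any four consecutive terms satisfy
\begin{equation}\label{eq:rec}
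f_{i-2}-(\beta+1)f_{i-1}+(\beta+1)f_i-f_{i+1}=0.
\end{equation}
A parameter array is \emph{$\beta$-recurrent} if $\{\theta_i\}_{i=0}^d$, $\{\theta^*_i\}_{i=0}^d$, $\{\vartheta_i\}_{i=0}^{n}$ are all $\beta$-recurrent.
A CH system is \emph{recurrent} if its parameter array is $\beta$-recurrent for some $\beta\in\F$.
\end{definition}

We can now state Lee's main theorem, together with its converse.

\begin{theorem}[{\cite[Theorem 2.17, Lemma 5.5]{Lee}}]\label{thm:main}
The system attached to a $\beta$-recurrent parameter array is a CH system if and only if $\vartheta_1\ne\vartheta_d$.
\end{theorem}

\noindent
We prove this in Section \ref{sec:proof}.

\section{The split basis and the left eigenvectors}\label{sec:split}

In this section we collect some facts that do not involve recurrence.
The first lemma serves only to pass from an abstract CH system to the matrices \eqref{eq:AA}.

\begin{lemma}[{\cite[Proposition 5.9]{God}}]\label{lem:split}
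Every CH system is isomorphic to the system attached to a unique parameter array.
\end{lemma}
\begin{proof}
Let $\theta_i$, $\theta^*_i$ be the eigenvalues for $E_i$, $E^*_i$.
Put $W_i=E_0V+\cdots+E_iV$ and $W^*_i=E^*_0V+\cdots+E^*_iV$.
A basis $\{v_i\}_{i=0}^d$ that gives the matrices \eqref{eq:AA} must satisfy
\[
0\ne v_0\in E^*_0V,\qquad v_{i+1}=(A-\theta_{d-i}I)v_i\quad(0\le i<d).
\]
This determines the basis up to a common factor, which proves uniqueness.

Now define the $v_i$ by these rules.
Since $A$ is Hessenberg in an eigenbasis of $A^*$, the vectors $v_0,\ldots,v_i$ form a basis of $W^*_i$.
By construction $v_i\in W_{d-i}$, so $v_i,\ldots,v_d$ form a basis of $W_{d-i}$.
In particular $Av_d=\theta_0v_d$.
Let $1\le i\le d$.
Since $A^*$ is Hessenberg in an eigenbasis of $A$, the vector $(A^*-\theta^*_iI)v_i$ lies in $W_{d-i+1}$ but not in $W_{d-i}$.
It also lies in $W^*_{i-1}$.
Hence it equals $\phi_iv_{i-1}$ for some $\phi_i\neq0$.
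\end{proof}

For the rest of this section, fix a parameter array and use the notation of Definition \ref{def:array}.
The \emph{dual array} is $(\{\theta^*_i\}_{i=0}^d,\{\theta_i\}_{i=0}^d,\{\phi_{n-i}\}_{i=1}^d)$.

\begin{lemma}[cf. {\cite[Lemma 5.1]{God}}]\label{lem:dual}
The system attached to the dual array is isomorphic to $(A^*;\{E^*_i\}_{i=0}^d;A;\{E_i\}_{i=0}^d)$.
Passing to the dual array replaces $\vartheta_i$ by $\vartheta_{n-i}$.
\end{lemma}
\begin{proof}
Let $v_0,\ldots,v_d$ be the unit column vectors, and put $v^*_i=\phi_d\phi_{d-1}\cdots\phi_{n-i}\,v_{d-i}$, so that $v^*_0=v_d$.
Then $A^*v^*_i=\theta^*_{d-i}v^*_i+v^*_{i+1}$ and $Av^*_i=\theta_iv^*_i+\phi_{n-i}v^*_{i-1}$, where the terms in $v^*_{n}$ and $v^*_{-1}$ are omitted.
This gives the first claim.
The second is read off from \eqref{eq:vth}.
\end{proof}

From now on we let $A$ and $A^*$ act on row vectors.
For a row vector $w$ and $0\le i\le d$,
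\begin{equation}\label{eq:action}
(wA)_i=\theta_{d-i}w_i+w_{i+1},\qquad\quad (wA^*)_i=\theta^*_iw_i+\phi_iw_{i-1},
\end{equation}
where the terms in $w_n$ and $w_{-1}$ are omitted.
Define polynomials by $\eta_0=1$ and $\eta_i(\lambda)=(\lambda-\theta_{n-i})\eta_{i-1}(\lambda)$ for $1\le i\le n$.
Note that $\eta_i(\theta_j)\neq0$ if and only if $i\le d-j$.
Put
\[
p_j=\big(\eta_0(\theta_j),\eta_1(\theta_j),\ldots,\eta_d(\theta_j)\big)\qquad(0\le j\le d).
\]
By \eqref{eq:action} we have $p_jA=\theta_jp_j$, so the $p_j$ form a basis of left eigenvectors of $A$.
Observe that $p_d=(1,0,\ldots,0)$.
Define a matrix $B$ by
\[
p_jA^*=\sum_{k=0}^dB_{jk}\,p_k\qquad(0\le j\le d).
\]
Then $E_jA^*E_k=0$ if and only if $B_{jk}=0$.

\begin{lemma}\label{lem:hess}
The matrix $B$ is Hessenberg.
\end{lemma}
\begin{proof}
The last nonzero coordinate of $p_k$ is in position $d-k$.
For $j\ge1$, that of $p_jA^*$ is in position $d-j+1$, by \eqref{eq:action}.
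So the least $k$ with $B_{jk}\ne0$ is $j-1$.
\end{proof}

To study the entries of $B$ above the superdiagonal, we use the row vectors
\[
r_j=p_j(A^*-\theta^*_0I)\quad(0\le j\le d),\qquad\qquad u=r_0(A-\theta_1I)-\vartheta_d\,p_0 .
\]
For $k\ne j$, the coefficient of $p_k$ in $r_j$ is $B_{jk}$.
For $k\ne0$, the coefficient of $p_k$ in $u$ is $(\theta_k-\theta_1)B_{0k}$.

\begin{lemma}\label{lem:coord}
We have $(r_j)_0=0$ and $u_0=\vartheta_1-\vartheta_d$. For $1\le i\le d$,
\begin{align}
(r_j)_i&=\eta_{i-1}(\theta_j)\big(\vartheta_i+(\theta_j-\theta_0)(\theta^*_i-\theta^*_0)\big),\label{eq:r}\\
u_i&=\eta_{i-1}(\theta_0)\big((\theta_{d-i}-\theta_1)\vartheta_i+(\theta_0-\theta_{n-i})(\vartheta_{i+1}-\vartheta_d)\big).\label{eq:u}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:action}, $(r_j)_0=0$ and $(r_j)_i=\eta_{i-1}(\theta_j)\big((\theta^*_i-\theta^*_0)(\theta_j-\theta_{n-i})+\phi_i\big)$.
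Eliminating $\phi_i$ by \eqref{eq:vth} gives \eqref{eq:r}.
In particular $(r_0)_i=\eta_{i-1}(\theta_0)\vartheta_i$.
The coordinates of $u$ now follow from \eqref{eq:action}; for $i=d$ use $\vartheta_n=0$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\beta\in\F$, and let $\R$ be the vector space of $\beta$-recurrent sequences $\{f_i\}_{i\in\Z}$ in $\F$.
Any three consecutive terms of an element of $\R$ can be chosen freely, and they determine the rest.
The space $\R$ contains the constant sequences, and it is closed under the substitutions $i\mapsto i+1$ and $i\mapsto n-i$.

\begin{lemma}\label{lem:cas}
For $f,g\in\R$, the Casoratian $h_i=f_ig_{i+1}-f_{i+1}g_i$ belongs to $\R$.
\end{lemma}
\begin{proof}
Write $(Df)_i=f_{i-1}-\beta f_i+f_{i+1}$.
Condition \eqref{eq:rec} says exactly that $Df$ is constant.
Let $Df=\gamma$ and $Dg=\delta$. Then
\[
h_i-h_{i-1}=f_i(g_{i-1}+g_{i+1})-g_i(f_{i-1}+f_{i+1})=\delta f_i-\gamma g_i .
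\]
Applying $D$ gives $(Dh)_i-(Dh)_{i-1}=\delta\gamma-\gamma\delta=0$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $f,g\in\R$ with $f_n=0$. Then
\begin{equation}\label{eq:identity}
(g_{d-i}-g_1)f_i+(g_0-g_{n-i})(f_{i+1}-f_d)=0\qquad(i\in\Z).
\end{equation}
\end{lemma}
\begin{proof}
The sequence $g_{d-i}f_i-g_{n-i}f_{i+1}$ is the Casoratian of $\{f_i\}$ and $\{g_{n-i}\}$.
So the left side of \eqref{eq:identity} belongs to $\R$.
By inspection it vanishes at $i=d-1,\,d,\,d+1$.
Hence it vanishes identically.
\end{proof}

For the rest of this section, fix a $\beta$-recurrent parameter array.
Extend $\theta$, $\theta^*$, $\vartheta$ to elements of $\R$ by means of \eqref{eq:rec}.

\begin{corollary}\label{cor:period}
If $\vartheta_1\ne\vartheta_d$, then $g_{i+n}=g_i$ for all $g\in\R$ and $i\in\Z$.
\end{corollary}
\begin{proof}
With $f=\vartheta$ and $i=0$, equation \eqref{eq:identity} reads $(g_0-g_n)(\vartheta_1-\vartheta_d)=0$.
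Apply this to the shifts of $g$.
\end{proof}

Next we treat the top row of $B$.
The following is a form of the wrap-around result \cite[Section 8]{Ter21}; the value of $B_{0d}$ appears in \cite[Corollary 7.3]{Lee}.

\begin{corollary}\label{cor:top}
We have $B_{0k}=0$ for $1<k<d$, and $B_{0d}=(\vartheta_1-\vartheta_d)/(\theta_d-\theta_1)$.
\end{corollary}
\begin{proof}
By \eqref{eq:u} and \eqref{eq:identity}, $u_i=0$ for $1\le i\le d$.
So $u=(\vartheta_1-\vartheta_d)p_d$.
Compare the coefficients of $p_k$ for $k>1$.
\end{proof}

We now treat the other rows.

\begin{proposition}\label{prop:rows}
If $\vartheta_1\ne\vartheta_d$, then $B_{jk}=0$ whenever $j\geq1$ and $j+1<k\le d$.
\end{proposition}
\begin{proof}
Fix $j$ with $1\le j\le d-2$.
Put $\mu_0=(\theta_j-\theta_0)^{-1}$ and $\mu_i=\eta_{i-1}(\theta_j)$ for $1\le i\le n$.
Since $\theta_n=\theta_0$ by Corollary \ref{cor:period}, and since $j\ge 1$, we have
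\begin{equation}\label{eq:mu}
\mu_{i+1}=(\theta_j-\theta_{n-i})\mu_i\quad(0\le i\le d),\qquad\qquad\mu_n=0.
\end{equation}
For $f\in\R$ let $L(f)$ be the row vector $(\mu_0f_0,\ldots,\mu_df_d)$.
By Lemma \ref{lem:coord}, $r_j$ is the image under $L$ of the sequence $\vartheta_i+(\theta_j-\theta_0)(\theta^*_i-\theta^*_0)$, which belongs to $\R$ and vanishes at $i=0$.

For $f\in \R$ define
\[
(Tf)_i=\theta_{d-i}f_i+(\theta_j-\theta_{n-i})f_{i+1}\qquad(i\in\Z).
\]
This is $\theta_jf_{i+1}$ plus the Casoratian of $\{f_i\}$ and $\{\theta_{n-i}\}$.
So $T$ is a linear map $\R\to\R$.
By \eqref{eq:action} and \eqref{eq:mu},
\begin{equation}\label{eq:LT}
L(f)A=L(Tf)\qquad(f\in\R).
\end{equation}
Put $m=d-j$, and use $f_{m-1},f_m,f_{m+1}$ as coordinates on $\R$. Then $T$ is triangular:
\[
\begin{pmatrix}(Tf)_{m-1}\\ (Tf)_m\\ (Tf)_{m+1}\end{pmatrix}
=
\begin{pmatrix}
\theta_{j+1}&\theta_j-\theta_{j+2}&0\\
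0&\theta_j&\theta_j-\theta_{j+1}\\
0&0&\theta_{j-1}
\end{pmatrix}
\begin{pmatrix}f_{m-1}\\ f_m\\ f_{m+1}\end{pmatrix}.
\]
Hence $\chi(T)=0$, where $\chi(\lambda)=(\lambda-\theta_{j-1})(\lambda-\theta_j)(\lambda-\theta_{j+1})$.
By \eqref{eq:LT} we get $r_j\chi(A)=0$.
For $k>j+1$ the coefficient of $p_k$ in $r_j\chi(A)$ is $B_{jk}\chi(\theta_k)$, and $\chi(\theta_k)\ne0$.
So $B_{jk}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the attached system is a CH system, then $B_{0d}\neq0$, so $\vartheta_1\ne\vartheta_d$ by Corollary \ref{cor:top}.
Conversely, suppose that $\vartheta_1\ne\vartheta_d$.
By Lemma \ref{lem:hess}, Corollary \ref{cor:top} and Proposition \ref{prop:rows}, the matrix $B$ is circular Hessenberg.
This gives the conditions on $E_iA^*E_j$ in Definition \ref{def:CH}.
By Lemma \ref{lem:dual} the dual array satisfies the same hypotheses, and this gives the conditions on $E^*_iAE^*_j$.
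\end{proof}

\section{The four families}\label{sec:four}

In this section we deduce the classification.
We first display the families of \cite[Examples 5.1--5.4]{Lee} in a common format, keeping Lee's parameters.

\begin{example}\label{ex:four}
Choose a row of the following table whose assumption holds.
It provides a scalar $\beta$ and two sequences $\{s_i\}_{i\in\Z}$, $\{t_i\}_{i\in\Z}$.
Here $\binom i2$ is the image in $\F$ of the integer $i(i-1)/2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|ccc}
\text{family}&\text{assumption}&\beta&s_i&t_i\\ \hline
\text{I}&q\in\overline\F\text{ has multiplicative order }n,\ \ q+q^{-1}\in\F&q+q^{-1}&q^i&q^{-i}\\
\text{II}&\Char=n&2&i&\binom i2\\
\text{III}&n\text{ is even},\ \ n\geq6,\ \ \Char=n/2&-2&(-1)^i&i(-1)^i\\
\text{IV}&n=4,\ \ \Char=2&0&i&\binom i2
\end{array}
\]
Choose scalars $a,b,c,a^*,b^*,c^*,y,z$, from $\overline\F$ in family I and from $\F$ otherwise. Put
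\begin{align}
\theta_i&=a+bs_i+ct_i,\qquad\qquad\theta^*_i=a^*+b^*s_i+c^*t_i&&(i\in\Z),\label{eq:fam1}\\
\phi_i&=y(s_i-s_0)+z(t_i-t_0)+(\theta^*_i-\theta^*_0)(\theta_{-i}-\theta_0)&&(1\le i\le d).\label{eq:fam2}
\end{align}
We require that all $\theta_i,\theta^*_i,\phi_i$ lie in $\F$, that the $\phi_i$ are nonzero, and that the following conditions hold.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c}
\text{family}&\text{condition on $b,c$, and likewise on $b^*,c^*$}&\text{condition on }y,z\\ \hline
\text{I}&c\ne bq^k\quad(1\le k\le 2d-1)&y\ne z\\
\text{II}&2b\ne c(1-k)\quad(1\le k\le 2d-1)&2y\ne z\\
\text{III}&bc\neq0,\quad 2b\ne-kc\quad(1\le k\le 2d-1,\ k\text{ odd})&z\ne0\\
\text{IV}&bc\ne0,\quad b\ne c&z\ne0
\end{array}
\]
The members of the family are the systems attached to the arrays $(\{\theta_i\}_{i=0}^d,\{\theta^*_i\}_{i=0}^d,\{\phi_i\}_{i=1}^d)$ so obtained.
\end{example}

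\begin{note}\label{note:cond}
We explain the meaning of the second table.
By Lemma \ref{lem:app}, the sequences $s,t$ are $\beta$-recurrent and have period $n$.
So for any scalars of the form \eqref{eq:fam1}, \eqref{eq:fam2}, the sequence defined in \eqref{eq:vth} is
\begin{equation}\label{eq:fam3}
\vartheta_i=y(s_i-s_0)+z(t_i-t_0)\qquad(0\le i\le n).
\end{equation}
In families I--IV the difference $\vartheta_1-\vartheta_d$ therefore equals $(q-q^{-1})(y-z)$, $2y-z$, $-2z$, $z$, respectively.
Thus the condition on $y,z$ is equivalent to $\vartheta_1\ne\vartheta_d$.

Next let $0\le j<i\le d$, so that $k=i+j$ runs through $1,\ldots,2d-1$. Then
\[
\theta_i-\theta_j=\begin{cases}
(q^i-q^j)(b-cq^{-k})&\text{in family I},\\
(i-j)\big(b+c(k-1)/2\big)&\text{in family II},\\
(-1)^i(i-j)c&\text{in family III, $k$ even},\\
(-1)^i(2b+kc)&\text{in family III, $k$ odd}.
\end{cases}
\]
The displayed factors $q^i-q^j$ and $i-j$ are nonzero.
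In family III, the condition $b\neq0$ is the case $k=n/2$ of $2b\ne-kc$.
In family IV, the scalars $\theta_0,\ldots,\theta_3$ are $a$, $a+b$, $a+c$, $a+b+c$.
Thus in each family the condition on $b,c$ is equivalent to $\theta_0,\ldots,\theta_d$ being distinct.
The same applies to $b^*,c^*$ and $\theta^*_0,\ldots,\theta^*_d$.
\end{note}

\begin{theorem}[{\cite[Examples 5.1--5.4, Theorem 5.6]{Lee}}]\label{thm:four}
Up to isomorphism, the recurrent CH systems over $\F$ are exactly the members of the four families in Example {\rm\ref{ex:four}}.
\end{theorem}
\begin{proof}
By Note \ref{note:cond} and Theorem \ref{thm:main}, each member is a recurrent CH system.

Conversely, consider a CH system whose parameter array is $\beta$-recurrent.
By Theorem \ref{thm:main} we have $\vartheta_1\ne\vartheta_d$.
So by Corollary \ref{cor:period}, $n$ is a common period of the elements of $\R$.
It is the least one, because $\theta_0,\ldots,\theta_d$ are distinct.
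By Lemma \ref{lem:app}, one of the rows of the first table applies, and each of $\theta,\theta^*,\vartheta$ is a linear combination of $1,s,t$.
Since $\vartheta_0=0$, this gives \eqref{eq:fam1} and \eqref{eq:fam3}.
Now \eqref{eq:fam2} follows from \eqref{eq:vth}, and the conditions in the second table hold by Note \ref{note:cond}.
By Lemma \ref{lem:split}, the system is isomorphic to a member of the corresponding family.
\end{proof}

\section{Every CH system is recurrent}\label{sec:rec}

The proof of Lee's theorems is complete.
In this section we show that the word ``recurrent'' can be dropped from Theorem \ref{thm:four}.

\begin{theorem}[Nomura and Terwilliger \cite{NT1}]\label{thm:NT}
Every CH system is recurrent.
\end{theorem}

The proof in \cite{NT1} treats $d=3$ and $d\ge4$ separately, and its authors describe it as not elementary.
We take from it the first step \eqref{eq:Delta} and the degree argument below; see \cite[Lemmas 7.2, 7.3]{NT1}, which extend \cite[Section 12]{Ter01}.
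The step that we add is to multiply \eqref{eq:Delta} on both sides by $E^*_0$.
This removes the corner term at once, for every $d\geq3$.

Fix a CH system.
By Lemma \ref{lem:split} we may assume that it is attached to a parameter array.
For a polynomial $\psi$ over $\F$, put
\[
m_{ij}=\theta_i\theta_j(\theta_i-\theta_j)-\psi(\theta_i)+\psi(\theta_j)\qquad(0\le i,j\le d),
\]
and note that $m_{ji}=-m_{ij}$.
By interpolation, choose $\psi$ of degree at most $d$ such that $m_{i-1,i}=0$ for $1\le i\le d$. Put
\[
\Delta=A^2A^*A-AA^*A^2-\psi(A)A^*+A^*\psi(A).
\]

\begin{lemma}\label{lem:Delta}
We have $m_{0d}=0$ and $\Delta=0$.
\end{lemma}
\begin{proof}
Since $E_i\Delta E_j=m_{ij}E_iA^*E_j$, Definition \ref{def:CH} gives
\begin{equation}\label{eq:Delta}
\Delta=m_{0d}\,E_0A^*E_d .
\end{equation}
In $E^*_0\Delta E^*_0$ the two terms containing $\psi$ cancel, so
\[
E^*_0\Delta E^*_0=\sum_{k,\ell}(\theta^*_\ell-\theta^*_k)\,C_{0k}C_{k\ell}C_{\ell0}\;E^*_0,
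\]
where $C$ is the circular Hessenberg matrix that represents $A$ in an eigenbasis of $A^*$.
A nonzero term requires $k\in\{0,1,d\}$, $\ell\in\{0,1\}$ and $k\ne\ell$.
We have $C_{d0}=C_{d1}=0$ because $d\ge3$.
The two remaining terms, $(k,\ell)=(0,1)$ and $(1,0)$, cancel.
So $E^*_0\Delta E^*_0=0$.

By \eqref{eq:Delta}, it remains to show that $E^*_0E_0A^*E_dE^*_0\ne0$.
The unit column vector $v_0$ spans $E^*_0V$, and $p_dE_dv_0=p_0E_0v_0=1$.
So $E_dE^*_0\ne0$ and $E_0E^*_0\neq0$.
Applying the latter to the dual array gives $E^*_0E_0\ne0$.
Also $E_0A^*E_d\ne0$.
Thus the product in question acts on $E^*_0V$ as a composite of nonzero maps $E^*_0V\to E_dV\to E_0V\to E^*_0V$ between one-dimensional spaces, and is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NT}]
We treat $\theta^*$, $\theta$, $\vartheta$ in turn.

By \eqref{eq:AA}, the $(i+k+\ell,i)$-entry of $A^kA^*A^\ell$ is $\theta^*_{i+\ell}$, and the entries below it are zero.
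If $\psi$ had degree $e>3$, then the $(e,0)$-entry of $\Delta$ would be a nonzero multiple of $\theta^*_e-\theta^*_0$, contrary to Lemma \ref{lem:Delta}.
So $\deg\psi\le3$.
Let $\alpha$ be the coefficient of $\lambda^3$ in $\psi$.
The $(i+3,i)$-entry of $\Delta=0$ gives
\[
\theta^*_{i+1}-\theta^*_{i+2}=\alpha(\theta^*_i-\theta^*_{i+3})\qquad(0\le i\le d-3).
\]
Hence $\alpha\ne0$, and $\{\theta^*_i\}_{i=0}^d$ is $\beta$-recurrent for $\beta=\alpha^{-1}-1$.

Write $\alpha^{-1}\psi=\lambda^3-\gamma\lambda^2-\varrho\lambda+\text{const}$.
Extend $\theta$ to $\Z$ with period $n$.
By Lemma \ref{lem:Delta} and the choice of $\psi$, we have $m_{ij}=0$ whenever $i-j\equiv\pm1\pmod n$.
Dividing by $\alpha(\theta_j-\theta_i)$, we see that for every $i\in\Z$ the distinct scalars $\theta_{i-1},\theta_{i+1}$ are the roots of
\[
\lambda^2-\beta\theta_i\lambda+\theta_i^2-\gamma(\lambda+\theta_i)-\varrho .
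\]
So $\theta_{i-1}+\theta_{i+1}=\beta\theta_i+\gamma$, and therefore $\theta\in\R$.

Since $B_{0k}=0$ for $1<k<d$, the vector $u$ is a linear combination of $p_0$ and $p_d$.
By \eqref{eq:u} we have $u_d=0$, so $u$ is a multiple of $p_d$.
By \eqref{eq:u} again,
\begin{equation}\label{eq:last}
(\theta_{d-i}-\theta_1)\vartheta_i+(\theta_0-\theta_{n-i})(\vartheta_{i+1}-\vartheta_d)=0
\end{equation}
for $1\le i\le d$.
This also holds for $i=0$, because $\vartheta_0=0$ and $\theta_n=\theta_0$.
Let $f\in\R$ agree with $\vartheta$ at $d-1$, $d$, $n$.
By Lemma \ref{lem:identity}, equation \eqref{eq:last} holds with $f$ in place of $\vartheta$.
Since $\theta_{d-i}\ne\theta_1$ for $0\le i\le d-2$, downward induction gives $\vartheta_i=f_i$ for these $i$.
So $\{\vartheta_i\}_{i=0}^n$ is $\beta$-recurrent.
\end{proof}

\section{Appendix}

Here we solve the recurrence \eqref{eq:rec}.
The closed forms are standard; compare \cite[Lemma 9.2]{Ter01}.

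\begin{lemma}\label{lem:app}
For $\beta\in\F$ exactly one row of the table below applies.
In the first row, choose $q\in\overline\F$ with $q+q^{-1}=\beta$ and extend scalars to $\overline\F$.
Then $1,s,t$ form a basis of $\R$.
If the elements of $\R$ have a common positive period, then the least one is as shown.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cc|l}
\text{\rm case}&s_i&t_i&\text{\rm least common period}\\ \hline
\beta\ne\pm2&q^i&q^{-i}&\text{\rm the multiplicative order of }q\\
\beta=2,\ \ \Char\ne2&i&\binom i2&\Char\\
\beta=-2,\ \ \Char\ne2&(-1)^i&i(-1)^i&2\Char\\
\beta=0,\ \ \Char=2&i&\binom i2&4
\end{array}
\]
\end{lemma}
\begin{proof}
The characteristic polynomial of \eqref{eq:rec} is $(\lambda-1)(\lambda^2-\beta\lambda+1)$.
Its roots are $1,q,q^{-1}$ in the first row, and these are distinct.
The roots are $1,1,1$ in the second and fourth rows, and $1,-1,-1$ in the third.
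So $1,s,t$ satisfy \eqref{eq:rec}.
Their values at $i=0,1,2$ show that they are linearly independent, so they form a basis.

Hence $N$ is a common period if and only if it is a period of both $s$ and $t$.
In the first row this means that $q^N=1$.
In the second it means that $N=0$ in $\F$.
In the third it means that $N$ is even and $N=0$ in $\F$.
In the fourth, $s$ and $t$ repeat the blocks $0,1$ and $0,0,1,1$, so it means that $4$ divides $N$.
\end{proof}

\end{document}
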